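\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{mainthm}{Main theorem}[section]
\newtheorem{prop}[mainthm]{Proposition}
\newtheorem{lem}[mainthm]{Lemma}
\newtheorem{cor}[mainthm]{Corollary}
\newtheorem{claim}[mainthm]{Claim}
\newtheorem{obs}[mainthm]{Observation}
\newtheorem{defn}[mainthm]{Definition}
\newtheorem{stretchlem}[mainthm]{Stretching lemma}
\newtheorem{conelem}[mainthm]{Cone lemma}
\newtheorem{doublelem}[mainthm]{Doubling lemma}
\newtheorem{question}[mainthm]{Open question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tc}{TotCurv}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tr}{tr}
\newcommand{\parbf}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
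\title{The order of growth of the total curvature of\\
minimizing geodesics on convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the optimal upper bound for the total curvature of a minimizing geodesic on a convex hypersurface in $\RR^n$ lies between $\frac\pi2\cdot2^n$ and $\sqrt2\,\pi\cdot2^n$.
\end{abstract}

\section{Introduction}

Denote by $C_n$ the least upper bound for the total curvatures of minimizing geodesics on convex hypersurfaces in $\RR^n$.
Lebedeva and Petrunin \cite{LP} proved that $C_3\le1000^{1000}$; this settled a question of Burago, which also appears in \cite{AHSV}, \cite{pach} and \cite{BKZ}.
They asked whether $C_n$ is finite for every $n$.
We find $C_n$ up to the factor $2\sqrt2$ in all dimensions.

\begin{mainthm}\label{thm:main}
For every $n\ge2$ we have
\[\tfrac\pi2\cdot2^n\le C_n\le\sqrt2\,\pi\cdot2^n.\]
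Moreover, $C_n\ge B_n$, where
\[B_2=2\pi,\qquad B_{n+1}=\max_{0\le r\le\pi}\{\,2^n r+B_n\sin r\,\}.\]
\end{mainthm}

The ratio $B_n/2^n$ increases from $\frac\pi2$ to the limit $1.848\ldots$, while $\sqrt2\,\pi=4.442\ldots$
For surfaces in $\RR^3$ the theorem gives $13.8<C_3<35.6$.
The examples behind the lower bound lie on convex polytopes.
We do not find the exact value of $C_n$; see Section~\ref{sec:remarks}.

The following earlier results are related to the theorem or to its proof.

\begin{itemize}
\item Liberman \cite{liberman} bounds the total curvature of a short geodesic in terms of the shape of the convex body.
Usov \cite{usov} gives the sharp bound for geodesics on the graph of a convex function with a given Lipschitz constant.
B\'ar\'any, Kuperberg and Zamfirescu \cite{BKZ} show that $C_3>2\pi=C_2$.

\item The Stretching lemma \ref{lem:stretch} goes back to Milka \cite{milka}.
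It is stated, but not used, in the last section of \cite{LP}; see also \cite{petrunin}.
Our upper bound starts from it.

\item Manselli and Pucci \cite{MP} bound the length of a self-expanding curve in $\RR^n$ by the mean width of its convex hull, with a constant of about $n^{n/2}$; see also \cite{DDDL}.
Section~\ref{sec:length} is a spherical version of their argument.
The link between such bounds and self-dual cones is studied by Longinetti, Manselli and Venturi \cite{LMV}.

\item Hall, Prymak and Sujsuntinukul \cite{HPS} use Moreau's decomposition to get an exponential lower bound for the Gaussian measure of a cone that contains its dual.
We need the bound $2^{-d}$ in $\RR^d$.
The proof in Section~\ref{sec:cones} combines this decomposition with an idea from G.~Kuperberg's proof of the Bourgain--Milman inequality \cite{kuperberg}; see also Berndtsson \cite{berndtsson}.

\item The plane trick of doubling the length of a segment by a fine zigzag of cycloids is borrowed from the extremal examples of self-approaching curves; see \cite{IKL} and \cite{AAIKLR}.
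\end{itemize}

\parbf{Idea of the proof.}
Unwind a minimizing geodesic $\gamma$ of length $\ell$ from each of its ends.
The lengths of the two involutes add up to $\ell\cdot\tc\gamma$.
By the Stretching lemma, each involute is self-expanding; that is, it moves away from all its earlier points.
We lift it to a self-expanding curve of diameter at most $\frac\pi2$ in $\Sph^n$ and cut the lift by a random great sphere.
The Cone lemma implies that, on average, at least the fraction $2^{-n}$ of the crossings are first crossings.
So Crofton's formula bounds the length.

For the lower bound we start with a self-expanding curve in $\Sph^{n-1}$.
Using tiny cycloids, we can almost double its length each time the dimension goes up by one.
Then we take a polygonal line whose directions follow this curve backwards and whose edges grow very fast.
Together with its mirror image, the line forms a minimizing geodesic on a convex polytope.

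\section{Preliminaries}

\parbf{Total curvature.}
The \emph{total curvature} $\tc\gamma$ of a curve $\gamma$ is the least upper bound for the sums of exterior angles of inscribed polygonal lines.
For a smooth unit-speed curve it equals $\int|\ddot\gamma|$.
It is lower semicontinuous under pointwise convergence, since the angles of a polygonal line depend continuously on its vertices.

\parbf{Convex hypersurfaces.}
A \emph{convex hypersurface} is the boundary $\Sigma$ of a closed convex set $K\subset\RR^n$ with nonempty interior.
We call $\Sigma$ \emph{regular} if it is compact and smooth and its principal curvatures are positive.
A curve in $\Sigma$ is a \emph{minimizing geodesic} if each of its compact arcs is a shortest curve in $\Sigma$ between its ends.

We use three standard facts about a compact convex hypersurface; see \cite[\S10.2]{BBI} and \cite{AKP}.
It is a Hausdorff limit of regular ones.
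The intrinsic distances converge under this approximation.
Finally, it has nonnegative curvature in the sense of Alexandrov; in particular, an arc of a minimizing geodesic that contains neither of its ends is the only shortest curve between its own ends.
The next reduction follows \cite{LP}.

\begin{prop}\label{prop:regular}
To bound $C_n$ from above, it suffices to consider minimizing geodesics $\gamma\colon[0,\ell]\to\Sigma$ on regular hypersurfaces.
\end{prop}

\begin{proof}
Let $\gamma$ be a minimizing geodesic in $\Sigma=\partial K$.
It suffices to bound the total curvature of every compact arc $\gamma'$ that contains no end of $\gamma$.
If $K$ is intersected with a large ball, then an arc slightly longer than $\gamma'$ remains minimizing.
So we may assume that $\Sigma$ is compact and $\gamma'$ is the only shortest curve between its ends.
Approximate $\Sigma$ by regular hypersurfaces, and choose minimizing geodesics on them whose ends converge to the ends of $\gamma'$.
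These geodesics converge to $\gamma'$, and semicontinuity applies.
\end{proof}

\parbf{Self-expanding curves.}
A piecewise $C^1$ curve $x$ in a Euclidean space is \emph{self-expanding} if
\[\ip{\dot x(t)}{x(t)-x(s)}\ge0\quad\text{for all } s\le t.\]
At a corner, this and all similar inequalities are required for both one-sided derivatives.
If $x$ lies in the unit sphere $\Sph^m\subset\RR^{m+1}$, then the condition reads $\ip{\dot x(t)}{x(s)}\le0$.

\section{Involutes}

Let $\gamma\colon[0,\ell]\to\Sigma$ be a unit-speed minimizing geodesic on a regular hypersurface $\Sigma=\partial K$.
Denote by $\nu(t)$ the outer unit normal at $\gamma(t)$, so that $\ddot\gamma=-\kappa\nu$ with $\kappa>0$.
The \emph{involute} of $\gamma$ is the curve
\[p(t)=\gamma(t)-t\,\dot\gamma(t).\]
The point $p(t)$ lies in the tangent hyperplane at $\gamma(t)$, and
\begin{equation}\label{eq:pdot}
\dot p(t)=t\,\kappa(t)\,\nu(t).
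\end{equation}

\begin{stretchlem}\label{lem:stretch}
If $s<t$, then $\ip{\nu(t)}{\gamma(t)-p(s)}\ge0$.
\end{stretchlem}

\begin{proof}
Let $\Omega$ be the complement of the interior of $K$.
Fix $t$, and let $f(s)$ be the distance from $p(s)$ to $\gamma(t)$ in the length metric of $\Omega$.
The curve $p$ lies in $\Omega$, so $f$ is Lipschitz.
The nearest-point projection to $K$ is $1$-Lipschitz and maps $\Omega$ to $\Sigma$.
Since $\gamma$ is minimizing, we get $f(0)=t$.

Fix $s\in(0,t)$, and let $H\supset K$ be the supporting half-space at $\gamma(s)$.
The nearest-point projection to $H$ is $1$-Lipschitz, maps $\Omega$ to itself and fixes $\gamma(t)$.
By \eqref{eq:pdot}, for small $h>0$ it sends $p(s+h)$ to a point of $\partial H$ at distance $o(h)$ from $p(s)$.
Hence $f(s)\le f(s+h)+o(h)$.
It follows that $f$ is nondecreasing, and so $f\ge t$ on $[0,t]$.

Suppose the lemma fails for some $s$.
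Then the segment from $p(s)$ to $\gamma(t)$ lies in $\Omega$.
Since $\kappa>0$, we get
\[f(s)\le s+|\gamma(s)-\gamma(t)|<t,\]
a contradiction.
\end{proof}

\begin{cor}\label{cor:involute}
The involute $p$ is self-expanding.
The function $t\mapsto|p(t)-\gamma(\ell)|$ is nondecreasing and does not exceed $\ell$.
\end{cor}

\begin{proof}
For any point $z$ we have $\ip{\dot p(t)}{p(t)-z}=t\,\kappa(t)\ip{\nu(t)}{\gamma(t)-z}$.
This is nonnegative for $z=p(s)$, $s<t$, by the lemma, and for $z=\gamma(\ell)$ by convexity.
Finally, $|p(\ell)-\gamma(\ell)|=\ell$.
\end{proof}

\section{Acute sets}\label{sec:cones}

A set $A\subset\RR^d$ will be called \emph{acute} if $\ip{a}{a'}\ge0$ for all $a,a'\in A$.
Its \emph{dual cone} is
\[A^*=\{\,x\in\RR^d:\ip xa\ge0\text{ for all }a\in A\,\}.\]
In this section, probabilities and expectations refer to independent standard Gaussian vectors $g$ and $h$ in $\RR^d$.

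\begin{conelem}\label{lem:cone}
If $A\subset\RR^d$ is acute, then $\PP(g\in A^*)\ge2^{-d}$.
\end{conelem}

\begin{proof}
The cone $A^*$ is the intersection of a decreasing sequence of duals of finite subsets of $A$.
So we may assume that $A$ is finite.
Set $N=A^*$.
The cone $N^*$ is generated by $A$, and therefore $N^*\subset N$.

Write $g=g_+-g_-$, where $g_+$ is the point of $N$ nearest to $g$.
Then $g_-\in N^*$ and $g_+\perp g_-$; this is Moreau's decomposition.
Up to a null set, $\RR^d$ splits into finitely many open cones, on each of which $g_+=Pg$ and $g_-=-Qg$.
Here $P$ is the orthogonal projection to the span $E$ of a face of $N$, and $Q=I-P$.
Consider the map
\[F\colon\RR^d\times\RR^d\to N\times\RR^d,\qquad F(g,h)=(g_++h_-,\ h_+-g_-).\]
We will bound the Gaussian measure of its image from below.

\smallskip\noindent\emph{The Jacobian.}
Let $P,Q,E$ correspond to $g$, and let $P',Q',E'$ correspond to $h$.
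In the identity
\[
\begin{pmatrix}P&Q\\-Q&P\end{pmatrix}
\begin{pmatrix}P&-Q'\\Q&P'\end{pmatrix}
=
\begin{pmatrix}I&*\\0&PP'+QQ'\end{pmatrix}
\]
the first factor has determinant $1$ and the second is the differential of $F$.
So the Jacobian of $F$ is $J=\det(PP'+QQ')$.

The operator $PP'+QQ'$ maps $E'$ to $E$ and $E'^\perp$ to $E^\perp$.
If $\dim E\ne\dim E'$, then $J=0$.
If both dimensions equal $k$, choose positively oriented orthonormal bases $(e_i)$ and $(e'_j)$ whose first $k$ vectors span $E$ and $E'$.
Then $J$ is the product of the upper left $k\times k$ minor of the rotation matrix $(\ip{e_i}{e'_j})$ and the complementary minor.
These two minors are equal.
Thus in both cases
\[J(g,h)=\ip{\xi(g)}{\xi(h)}^2,\]
where $\xi(g)$ is a unit multivector representing $E$ in the exterior algebra $\bigwedge\RR^d$.
In particular, $J$ is nonnegative and symmetric.
The symmetric operator $W=\EE[\xi(g)\otimes\xi(g)]$ has trace $1$ and acts on a space of dimension $2^d$.
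Hence
\begin{equation}\label{eq:EJ}
\EE J=\tr W^2\ge2^{-d}.
\end{equation}

\smallskip\noindent\emph{Injectivity.}
Let $U$ be the open set where $g$ and $h$ lie in the open cones above and $J>0$.
Let us show that $F$ is injective on $U$.
The map $g\mapsto\hat g=g_++g_-$ is continuous and piecewise orthogonal, so it is $1$-Lipschitz.
Therefore the map
\[G_\lambda(g,h)=(g+\lambda\hat h,\ h-\lambda\hat g)\]
is injective for $0<\lambda<1$.
The components of $G_1$ are the sum and the difference of the components of $F$.
Suppose $G_1$ takes the same value at two points of $U$.
Near each of them $G_\lambda$ is a linear map that depends continuously on $\lambda$ and is invertible for $\lambda=1$.
So for $\lambda$ close to $1$ the map $G_\lambda$ takes this value near both points, a contradiction.

\smallskip\noindent\emph{Change of variables.}
Note that
\[|F(g,h)|^2=|g|^2+|h|^2+2w,\qquad w=\ip{g_+}{h_-}-\ip{h_+}{g_-}.\]
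Exchanging $g$ and $h$ preserves $J$ and changes the sign of $w$.
So the Gaussian measure of $F(U)$ equals
\[\EE[J e^{-w}]=\EE[J\cosh w]\ge\EE J.\]
Since $F(U)\subset N\times\RR^d$, the lemma follows from \eqref{eq:EJ}.
\end{proof}

\begin{cor}\label{cor:cone}
Let $A\subset\RR^d$ be acute, and let $u\in A^*$ be a unit vector such that $\ip xu\ge0$ for all $x\in A^*$.
Then
\[\EE\bigl[\ip gu\,\mathbf 1_{A^*}(g)\bigr]\ge\sqrt{2/\pi}\cdot2^{-d}.\]
\end{cor}

\begin{proof}
For $y\perp u$, the set of all $r$ such that $y+ru\in A^*$ is empty or is a half-line $[r_0,\infty)$ with $r_0\ge0$.
The mean of a standard Gaussian variable conditioned to lie in this half-line is at least its value for $r_0=0$, which is $\sqrt{2/\pi}$.
Integrate over $y$ and apply the Cone lemma.
\end{proof}

\section{Length of self-expanding curves}\label{sec:length}

\begin{prop}\label{prop:sphere}
Let $x\colon[0,\ell]\to\Sph^m$ be a smooth self-expanding curve such that $\ip{x(s)}{x(t)}\ge0$ for all $s$ and $t$.
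Then $\length x\le\pi\cdot2^{m-1}$.
\end{prop}

\begin{proof}
For $g\in\RR^{m+1}$, call $t$ an \emph{exit moment} if
\[\ip g{x(t)}=0,\qquad\ip g{\dot x(t)}>0,\qquad\ip g{x(s)}\le0\ \text{ for all }s\le t.\]
There is at most one exit moment, and there is none if $\ip g{x(0)}>0$.
So for a standard Gaussian $g$ the expected number of exit moments is at most $\frac12$.

Fix $t$ and consider the set $A_t\subset x(t)^\perp$ formed by the vectors
\[a_s=\ip{x(s)}{x(t)}\,x(t)-x(s),\qquad s\le t.\]
Its dual cone $A_t^*$ in $x(t)^\perp$ consists of the vectors $h$ such that $\ip h{x(s)}\le0$ for all $s\le t$.
Apply the area formula to the projection $(t,g)\mapsto g$ of the manifold $\{\ip g{x(t)}=0\}$.
We get the following form of Crofton's formula: the expected number of exit moments equals
\begin{equation}\label{eq:crofton}
\frac1{\sqrt{2\pi}}\int_0^\ell\EE\bigl[\max\{\ip{h_t}{\dot x(t)},0\}\,\mathbf 1_{A_t^*}(h_t)\bigr]\,dt,
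\end{equation}
where $h_t$ is a standard Gaussian vector in the $m$-dimensional space $x(t)^\perp$.

The set $A_t$ is acute.
Indeed, if $r\le s\le t$, then $\ip{x(r)}{x(s)}\ge\ip{x(r)}{x(t)}\ge0$, and so
\[\ip{a_r}{a_s}=\ip{x(r)}{x(s)}-\ip{x(r)}{x(t)}\ip{x(s)}{x(t)}\ge0.\]
Since $x$ is self-expanding, $\dot x(t)\in A_t^*$.
For $t>0$ the vector $\dot x(t)$ is the limit of $a_s/(t-s)$ as $s\to t$, so its scalar product with any element of $A_t^*$ is nonnegative.
By Corollary~\ref{cor:cone}, the value \eqref{eq:crofton} is at least $\frac1\pi\cdot2^{-m}\cdot\length x$.
Comparing it with $\frac12$, we get the statement.
\end{proof}

\begin{cor}\label{cor:length}
Let $x\colon[0,\ell]\to\RR^n$ be a smooth self-expanding curve.
Suppose $|x(t)|$ is nondecreasing and does not exceed $r>0$.
Then
\[\length x\le\sqrt2\,\pi\cdot2^{n-1}\cdot r.\]
\end{cor}

\begin{proof}
We may assume that $r=1$.
Consider the curve
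\[X=\tfrac1{\sqrt2}\Bigl(x,\ \sqrt{2-|x|^2}\Bigr)\]
in $\Sph^n$.
Its last coordinate is monotonic, so $X$ is self-expanding.
Also $\ip{X(s)}{X(t)}\ge\frac12(-1+1)=0$.
Since $\length x\le\sqrt2\cdot\length X$, it remains to apply the proposition.
\end{proof}

\section{Strict curves}

Now we turn to the examples.
They require a form of self-expansion that survives perturbations.

\begin{defn}
A piecewise $C^1$ curve $x$ on a compact interval is \emph{strict}, with constant $c>0$, if
\[\ip{\dot x(t)}{x(t)-x(s)}\ge c\,(t-s)\quad\text{for all }s\le t.\]
The least upper bound for the lengths of strict curves in $\Sph^m$ is denoted by $\Lambda_m$.
\end{defn}

Letting $s\to t$, we get $\ip{\dot x(t\pm)}{\dot x(t-)}\ge c$.
In particular, the speed is bounded away from zero, and the arc-length parametrization of $x$ is strict as well.
An arc of a great circle of length less than $\pi$ is strict, so $\Lambda_1\ge\pi$.
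Expanding the scalar product gives the following.

\begin{obs}\label{obs:stable}
Let $x$ be strict with constant $c$, and let $|\dot x|\le M$.
If $y$ is piecewise $C^1$ and $|\dot y-\dot x|\le\eta$, where $2M\eta+\eta^2<c$, then $y$ is strict.
\end{obs}

\begin{lem}\label{lem:smooth}
The value $\Lambda_m$ does not change if only smooth curves are allowed.
\end{lem}

\begin{proof}
Let $x\colon[0,L]\to\Sph^m$ be strict with constant $c$.
By piecewise continuity of $\dot x$, there is $\delta>0$ such that $\ip{\dot x(t)}{\dot x(t')}\ge\frac c2$ whenever $|t-t'|\le2\delta$.
Let $y\colon[\eta,L-\eta]\to\RR^{m+1}$ be the convolution of $x$ with a smooth probability density supported in $[-\eta,\eta]$, where $\eta<\frac\delta2$.

If $0\le t-s\le\delta$, then $\ip{\dot y(t)}{y(t)-y(s)}\ge\frac c2(t-s)$ by the choice of $\delta$.
If $t-s>\delta$, then the same holds for small $\eta$.
Indeed, $\dot y(t)$ is an average of the vectors $\dot x(t-r)$ with $|r|\le\eta$, and
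\[y(t)-y(s)=x(t-r)-x(s-r)+O(\eta).\]
Further, $|y|=1+O(\eta)$ and $\ip y{\dot y}=O(\eta)$, so the derivative of $y/|y|$ is $\dot y+O(\eta)$.
By Observation~\ref{obs:stable}, the curve $y/|y|$ is strict for small $\eta$.
Its length tends to $\length x$ as $\eta\to0$.
\end{proof}

\section{Saws}

A \emph{tooth} is the plane curve from $(0,0)$ to $(4,0)$ made of two arcs of cycloids.
These are the ascending arc
\[z(\theta)=(1-\cos\theta,\ \theta-\sin\theta),\qquad0\le\theta\le\pi,\]
and the descending arc $(3-\cos\theta,\ \pi-\theta+\sin\theta)$, $0\le\theta\le\pi$.
Their unit tangent vectors are $(\cos\frac\theta2,\pm\sin\frac\theta2)$.
A tooth has width $4$, height $\pi$ and length $8$.

A \emph{saw} of size $h$ is a unit-speed curve that starts at the origin and runs from left to right along finitely many segments of the horizontal axis and horizontal translates of the tooth scaled by $h$.

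\begin{claim}\label{clm:saw}
Any saw is self-expanding.
\end{claim}

\begin{proof}
Assume $h=1$.
On the segments the inequality holds because the first coordinate is nondecreasing.

Consider an ascending arc, and translate the saw so that this arc is $z$.
The tangent vector $u=(\cos\frac\theta2,\sin\frac\theta2)$ at $z(\theta)$ has nonnegative coordinates, and $\ip u{z(\theta)}=\theta\sin\frac\theta2$.
The descending arc that ends at the origin consists of the points
\[w(\psi)=(\cos\psi-1,\ \psi+\sin\psi),\qquad0\le\psi\le\pi.\]
Every point of the saw before $z(\theta)$ is coordinatewise at most $z(\theta)$ or at most some $w(\psi)$.
Indeed, the preceding segment lies to the left of $w(0)$, the preceding descending arc is $w$ or its translate to the left, and all earlier points are at most $w(\pi)=(-2,\pi)$.
Since
\[\tfrac d{d\psi}\ip u{w(\psi)}=2\cos\tfrac\psi2\,\sin\tfrac{\theta-\psi}2,\]
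we have $\ip u{w(\psi)}\le\ip u{w(\theta)}=\theta\sin\frac\theta2$, as required.

For a descending arc, reflect the saw in the horizontal line at height $\frac\pi2$.
After a translation, this arc becomes $z$ and the preceding arc becomes $w$, so the same argument works.
\end{proof}

We regard $\Sph^m$ as the equator of $\Sph^{m+1}$.

\begin{doublelem}\label{lem:double}
Let $x\colon[0,L]\to\Sph^m$ be a unit-speed strict curve, $0<L_0<L$ and $\eps>0$.
Then one can replace $x|_{[0,L_0]}$ by an arc in its $\eps$-neighborhood in $\Sph^{m+1}$ of length greater than $2L_0-\eps$, so that the resulting curve is strict.
\end{doublelem}

\begin{proof}
Let $c\le1$ be the constant of $x$.
Fix a small $\delta>0$.
Choose finitely many disjoint closed intervals $J_i\subset(0,L_0)$ that contain no corners of $x$ and have total length greater than $L_0-\delta$.

For a saw $(\alpha(t),b(t))$ of size $h$, set $a(t)=\alpha(t)+\delta t$.
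Along one tooth, $a$ grows by $(4+8\delta)h$.
Choose the saw so that $a$ runs from $0$ to $L$, each tooth corresponds to a part of some $J_i$, and each $J_i$ carries as many teeth as fit.
We have
\[\delta\le\dot a\le1+\delta,\qquad|\dot b|\le1,\qquad0\le b\le\pi h.\]
Since $\dot\alpha\ge0$, Claim~\ref{clm:saw} gives
\begin{equation}\label{eq:saw}
\dot a(t)\bigl(a(t)-a(s)\bigr)+\dot b(t)\bigl(b(t)-b(s)\bigr)\ge\delta^2(t-s)\quad\text{for }s\le t.
\end{equation}

Let us show that for small $h$ the curve $Y=(x\circ a,\,b)$ is strict with constant $\frac12c\delta^2$.
We have
\[\ip{\dot Y(t)}{Y(t)-Y(s)}=\dot a(t)\ip{\dot x(a(t))}{x(a(t))-x(a(s))}+\dot b(t)\bigl(b(t)-b(s)\bigr).\]
The first term is at least $c\delta^2(t-s)$ and the second is at least $-\pi h$.
This settles the cases $\dot b(t)=0$ and $t-s\ge2\pi h/(c\delta^2)$.
In the remaining case, $a(t)$ lies in some $J_i$ and $a(t)-a(s)=O(h)$.
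So the first term equals $(1+o(1))\,\dot a(t)(a(t)-a(s))$, uniformly as $h\to0$, and we apply \eqref{eq:saw}.

Now set $X=(\cos b\cdot x\circ a,\ \sin b)$.
This curve lies in $\Sph^{m+1}$, and $|\dot X-\dot Y|=O(h)$.
By Observation~\ref{obs:stable}, it is strict for small $h$.
It stays within distance $\pi h$ of $x\circ a$ and coincides with it for $a\ge L_0$.
Its speed is at least $\cos(\pi h)$, and the total length of the teeth tends to $2\sum|J_i|/(1+2\delta)$ as $h\to0$.
It remains to take $\delta$, and then $h$, small enough.
\end{proof}

The Doubling lemma already gives $\Lambda_m\ge\pi\cdot2^{m-1}$.
One gains a little more by leaving a meridian before it reaches the opposite pole.

\begin{prop}\label{prop:recursion}
For $m\ge2$ and $0<r<\pi$ we have
\[\Lambda_m\ge2^{m-1}r+\Lambda_{m-1}\sin r.\]
\end{prop}

\begin{proof}
Let $y\colon[0,L]\to\Sph^{m-1}$ be a unit-speed strict curve in the equator of $\Sph^m$, and let $e$ be a pole.
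Set
\begin{align*}
Z(\rho)&=\cos\rho\cdot e+\sin\rho\cdot y(0),&&0\le\rho\le r,\\
X(t)&=\cos(r+\delta t)\cdot e+\sin(r+\delta t)\cdot y(t),&&0\le t\le L.
\end{align*}
For $\delta=0$ the curve $X$ is strict and has length $L\sin r$.
Fix a small $\delta>0$ such that $X$ is still strict and $r+\delta L<\pi$.
Then for some $c_1>0$ we have
\[\ip{\dot X(t)}e\le-c_1,\qquad\ip{\dot X(t)}{X(0)}\le-c_1t.\]
Since $\sin r\cdot Z(\rho)=\sin(r-\rho)\cdot e+\sin\rho\cdot X(0)$, we get
\begin{equation}\label{eq:joint}
\ip{\dot X(t)}{X(t)-Z(\rho)}\ge c_1\bigl(\sin(r-\rho)+t\sin\rho\bigr)\ge c_2\,(r-\rho+t)
\end{equation}
for some $c_2>0$.

The meridian $Z$ is a strict curve in a great circle.
Fix small $\eta,\eps>0$ and apply the Doubling lemma $m-1$ times.
We get a strict curve $\tilde Z$ in $\Sph^m$, in which $Z|_{[0,r-\eta]}$ is replaced by an arc in its $\eps$-neighborhood of length greater than $2^{m-1}(r-\eta)-\eps$.
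If $\eps$ is small enough, then \eqref{eq:joint} gives $\ip{\dot X(t)}{X(t)-z}\ge\frac12c_2\eta$ for all points $z$ of the new arc.
Together with \eqref{eq:joint} for the unchanged arc, this shows that $\tilde Z$ followed by $X$ is strict.
Its length can be made greater than any number below $2^{m-1}r+L\sin r$.
\end{proof}

\section{From strict curves to geodesics}

\begin{prop}\label{prop:realize}
For $n\ge2$ we have $C_n\ge2\Lambda_{n-1}$.
\end{prop}

The proof consists of two lemmas.
Let $v_0,\dots,v_N$ and $\nu_0,\dots,\nu_N$ be unit vectors in $\RR^n$, where $N\ge1$.
Set $\eta_{ij}=-\ip{\nu_i}{v_j}$ for $i<j$.
We say that these vectors form a \emph{chain} if
\begin{itemize}
\item[(i)] $v_i\perp\nu_i$ for all $i$;
\item[(ii)] $0\ne v_{j-1}-v_j=\lambda_j(\nu_{j-1}+\nu_j)$ with $\lambda_j>0$, for all $j\ge1$;
\item[(iii)] $\eta_{ij}>0$ for $i<j$, and $\eta_{ij}>2\lambda_j$ for $i\le j-2$.
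\end{itemize}
The sum $\sum_j\measuredangle(v_{j-1},v_j)$ is the \emph{length} of the chain.
The vectors $v_i$ will be the directions of the edges of a geodesic, and the $\nu_i$ will be the normals to the facets that it crosses.

\begin{lem}\label{lem:chain}
If $\Sph^{n-1}$ contains a smooth strict curve of length $L$, then there are chains with lengths arbitrarily close to $L$.
\end{lem}

\begin{proof}
Let $v\colon[0,L]\to\Sph^{n-1}$ be the curve traversed backwards with unit speed.
Then for some $c>0$,
\begin{equation}\label{eq:back}
\ip{\dot v(s)}{v(t)}\ge c\,(t-s)\quad\text{for }s\le t.
\end{equation}
Take a large $N$, and set $h=L/N$ and $v_i=v(ih)$.
Let $u_j$ be the unit vector in the direction of $v_j-v_{j-1}$.
The orthogonal map
\[T_j(x)=2\ip x{u_j}u_j-x\]
sends $v_{j-1}$ to $-v_j$.
Set $\nu_0=-\dot v(0)$ and $\nu_j=T_j(\nu_{j-1})$; then (i) holds.

Up to $O(h^2)$, the vector $u_j$ bisects the angle between $\dot v((j-1)h)$ and $\dot v(jh)$.
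So $T_j$ sends the first of them to the second, with error $O(h^2)$.
Adding up the errors, we get
\[\nu_i=-\dot v(ih)+O(h)\]
uniformly in $i$.
Since $\nu_{j-1}+\nu_j=2\ip{\nu_{j-1}}{u_j}u_j$, condition (ii) holds with $2\lambda_j=h+O(h^2)$.
Further,
\[\eta_{ij}=-\ip{\nu_i}{v_j-v_i}=\ip{\dot v(ih)}{v_j}+(j-i)\cdot O(h^2).\]
If $j-i>4/c$, then \eqref{eq:back} gives $\eta_{ij}\ge2h$ for small $h$.
Otherwise $\eta_{ij}=(j-i)h+O(h^2)$.
So (iii) holds for large $N$.
The length of the chain tends to $L$ as $N\to\infty$.
\end{proof}

\begin{lem}\label{lem:polytope}
Given a chain of length $L$ in $\RR^n$, there is a minimizing geodesic with total curvature $2L$ on the boundary of a convex polytope in $\RR^n$.
\end{lem}

\begin{proof}
Take a large $R$ and consider the polygonal line with vertices $z_0,\dots,z_{N+1}$, where
\[z_0=0,\qquad z_{i+1}=z_i+R^iv_i.\]
Let $t_i$ be its length from $z_0$ to $z_i$.
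As $R\to\infty$, for $0\le i<j$ we have
\[z_j=R^{j-1}(v_{j-1}+o(1)),\qquad t_j=R^{j-1}(1+o(1)),\qquad z_i=o(R^{j-1}).\]
Set $\mu_j=\ip{v_{j-1}}{\nu_j}$.
By (i) and (ii),
\[\mu_j=\lambda_j\bigl(1+\ip{\nu_{j-1}}{\nu_j}\bigr)>0,\qquad1-\ip{v_{j-1}}{v_j}=\lambda_j\mu_j.\]

\smallskip\noindent\emph{The hypersurface.}
For $0\le i\le N$, set
\[H_i=\{\,x:\ip{x-z_i}{\nu_i}\le0\,\},\qquad\Pi_i=\partial H_i,\qquad K=H_0\cap\dots\cap H_N.\]
The vertices $z_i$ and $z_{i+1}$ lie in $\Pi_i$.
Every other vertex $z_k$ lies in the interior of $H_i$.
For $k>i+1$ this follows from (iii), and for $k<i$ we have $\ip{z_i-z_k}{\nu_i}=R^{i-1}(\mu_i+o(1))>0$.
Thus the polygonal line lies in $\partial K$, and $\frac12z_{N+1}$ is an interior point of $K$.

Let $M$ be the hyperplane through $z_{N+1}$ orthogonal to $v_N$.
For large $R$ the polygonal line lies in the half-space $M_-=\{\,x:\ip{x-z_{N+1}}{v_N}\le0\,\}$.
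Let $\hat K$ be the intersection of $K$ with its reflection in $M$.
By (i) and (iii), translations in the direction $v_N$ map $K$ into itself, and its interior into its interior.
Therefore $\partial\hat K\cap M_-=\partial K\cap M_-$; in particular, this set is covered by the hyperplanes $\Pi_i$.
The polygonal line and its reflection form a curve $\gamma$ in $\partial\hat K$ with length $2t_{N+1}$ and total curvature $2L$.

\smallskip\noindent\emph{Three estimates.}
Consider the $1$-Lipschitz functions
\[f_i(x)=t_i+\ip{x-z_i}{v_i}=t_{i+1}+\ip{x-z_{i+1}}{v_i}.\]
For large $R$ the following statements hold.
\begin{itemize}
\item[(a)] $f_j=f_{j-1}$ on $\Pi_{j-1}\cap\Pi_j$.
\item[(b)] $f_j(x)\le|x|$ for $x\in\Pi_i\cap\Pi_j$, if $i\le j-2$.
\item[(c)] $t_{N+1}\le|x|$ for $x\in\Pi_i\cap M$, if $i<N$.
\end{itemize}
Since $f_{j-1}(x)-f_j(x)=\ip{x-z_j}{v_{j-1}-v_j}$, statement (a) follows from (ii).

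To prove (b), set $\eta=\eta_{ij}$ and $\xi=v_j+\frac\eta2(\nu_i+\nu_j)$.
Then $|\xi|^2=1-\eta^2+\frac{\eta^2}4|\nu_i+\nu_j|^2\le1$.
Hence
\begin{align*}
|x|-f_j(x)&\ge\ip\xi x-f_j(x)
=\tfrac\eta2\bigl(\ip{z_i}{\nu_i}+\ip{z_j}{\nu_j}\bigr)+\ip{z_j}{v_j}-t_j\\
&=R^{j-1}\bigl((\tfrac\eta2-\lambda_j)\mu_j+o(1)\bigr).
\end{align*}
The last expression does not depend on $x$, and it is positive by (iii).

To prove (c), set $\xi=v_N+\eta_{iN}\nu_i$.
Then $|\xi|^2=1-\eta_{iN}^2<1$, while
\[|\xi|\cdot|x|\ge\ip\xi x=\ip{z_{N+1}}{v_N}+\eta_{iN}\ip{z_i}{\nu_i}=(1+o(1))\,t_{N+1}.\]

\smallskip\noindent\emph{The curve $\gamma$ is minimizing.}
Let $\sigma\colon[0,T]\to\partial\hat K\cap M_-$ be a unit-speed curve from $0$ to $M$.
By symmetry, it suffices to show that $T\ge t_{N+1}$.

If $\sigma$ meets $\Pi_j$, denote by $s_j$ the first moment when it does so.
Call such an index $j$ a \emph{record} if $\sigma([0,s_j))$ meets no $\Pi_k$ with $k>j$.
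Let us show by induction that for every record $j$,
\begin{equation}\label{eq:record}
f_j(\sigma(s))\le s\quad\text{for all }s\ge s_j.
\end{equation}
Since $f_j$ is $1$-Lipschitz, it is enough to check this at $s=s_j$.
For $j=0$ we have $s_0=0$ and $f_0(0)=0$.
For $j>0$ we have $s_j>0$, and $\sigma([0,s_j))$ lies in the closed set $\Pi_0\cup\dots\cup\Pi_{j-1}$.
So $\sigma(s_j)\in\Pi_i\cap\Pi_j$ for some $i<j$.
If $i\le j-2$, apply (b) and the inequality $|\sigma(s_j)|\le s_j$.
If $i=j-1$, then $j-1$ is a record and $s_{j-1}\le s_j$; apply (a) and the induction hypothesis.

If $\sigma$ meets $\Pi_N$, then $N$ is a record, and \eqref{eq:record} gives $T\ge f_N(\sigma(T))=t_{N+1}$.
Otherwise the same inequality follows from (c).
So $\gamma$ is minimizing in $\partial\hat K$.
It remains minimizing after $\hat K$ is intersected with a large cube.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
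Apply Lemmas \ref{lem:smooth}, \ref{lem:chain} and \ref{lem:polytope} in turn.
\end{proof}

\section{Assembling the proof}

\parbf{Upper bound.}
By Proposition~\ref{prop:regular}, we may assume that $\gamma\colon[0,\ell]\to\Sigma$ is a unit-speed minimizing geodesic on a regular hypersurface in $\RR^n$.
Let $p$ be its involute.
By Corollary~\ref{cor:involute}, the curve $p-\gamma(\ell)$ satisfies the assumptions of Corollary~\ref{cor:length} with $r=\ell$.
So \eqref{eq:pdot} gives
\[\int_0^\ell t\,\kappa(t)\,dt=\length p\le\sqrt2\,\pi\cdot2^{n-1}\cdot\ell.\]
Reversing $\gamma$, we get the same bound for $\int_0^\ell(\ell-t)\,\kappa(t)\,dt$.
Adding the two inequalities and dividing by $\ell$, we obtain
\[\tc\gamma\le\sqrt2\,\pi\cdot2^n.\]

\parbf{Lower bound.}
We have $2\Lambda_1\ge B_2$.
By Proposition~\ref{prop:recursion} and induction, $2\Lambda_{n-1}\ge B_n$ for all $n\ge2$.
So Proposition~\ref{prop:realize} gives $C_n\ge B_n$.
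Taking $r=\pi$ in the definition of $B_n$, we get $B_n\ge\frac\pi2\cdot2^n$.
\qed

\section{Final remarks}\label{sec:remarks}

Corollary~\ref{cor:length} can also be applied to the curve $p-p(0)$.
This bounds the total curvature of a minimizing geodesic on a regular hypersurface by the data at its ends.
Namely, if $w=(\gamma(\ell)-\gamma(0))/\ell$ is the average velocity, then
\[\tc\gamma\le\sqrt2\,\pi\cdot2^{n-1}\cdot\bigl(|\dot\gamma(0)-w|+|\dot\gamma(\ell)-w|\bigr).\]

The ratios $\beta_n=B_n/2^n$ satisfy $\beta_{n+1}=\frac12\max_r\{r+\beta_n\sin r\}$.
The right-hand side is a nondecreasing $\frac12$-Lipschitz function of $\beta_n$, and $\beta_3\ge\beta_2$.
Therefore $\beta_n$ increases to the fixed point, which is
\[\max_{0\le r\le\pi}\frac r{2-\sin r}=1.848\ldots\]
So for large $n$ our two bounds differ by a factor less than $2.41$.
The lift in Corollary~\ref{cor:length} costs one extra dimension, and we expect the lower bound to be closer to the truth.
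We were not able to close this gap.

\begin{question}
Is it true that $C_n=B_n$ for every $n$?
\end{question}

\end{document}
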